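\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}

\title[A short proof of the optimal CLT over rectangles]{A short proof of the optimal central limit theorem over rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aronow and Lopatto proved that a normalized sum of $n$ independent centered random vectors in $[-B,B]^p$, whose covariance has unit diagonal and smallest eigenvalue at least $b^2$, is Gaussian up to an error $Cb^{-2}Bn^{-1/2}\log^{3/2}(ep)$, uniformly over rectangles. We give a short, self-contained proof that needs no separate anti-concentration theorem for non-Gaussian sums. The main device is to add extra noise to each coordinate of a Gaussian vector with probability about $1/p$. This reduces the required derivative estimate to the disjointness of certain product sets.
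\end{abstract}
\maketitle

\section{Introduction}

A \emph{rectangle} is a set $A=\prod_{j=1}^pI_j$, where $I_j=(\alpha_j,\beta_j]$ and $-\infty\le\alpha_j<\beta_j\le\infty$. For random vectors $U,V$ in $\R^p$, let $\rho(U,V)$ be the supremum of $|\Pp(U\in A)-\Pp(V\in A)|$ over all rectangles.

\begin{theorem}[Aronow and Lopatto \cite{AL}]\label{thm}
Let $n,p\ge1$, $B>0$ and $b\in(0,1]$. Let $X_1,\dots,X_n$ be independent centered random vectors in $\R^p$ with $|X_{ij}|\le B$ almost surely. Put $W=n^{-1/2}\sum_iX_i$ and $\Sigma=\operatorname{Cov}(W)$, and let $Z\sim N(0,\Sigma)$. If $\Sigma_{jj}=1$ for all $j$ and $\Sigma\succeq b^2\,\mathrm{Id}$, then
\[
 \rho(W,Z)\le C\min\Big\{1,\frac{B\log^{3/2}(ep)}{b^2\sqrt n}\Big\},
\]
where $C$ is an absolute constant.
\end{theorem}

\subsection*{Previous results}
This line of work goes back to Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17}. Chernozhukov, Chetverikov and Koike \cite{CCK23} proved the bound above with an extra factor $\log n$. They also showed that the order $Bn^{-1/2}\log^{3/2}p$ cannot be improved in general. We know of two proofs that remove the factor $\log n$.

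The proof in \cite{AL} has three parts. The first is an anti-concentration theorem for non-Gaussian sums, derived from Kane's theorem on the noise sensitivity of intersections of halfspaces \cite{Kane}, a conditional Berry--Esseen bound and Bernstein's inequality. The second is a local estimate for Gaussian derivatives, proved by splitting the coordinates into two classes and comparing elementary symmetric polynomials with differences of products. The third is an interpolation along which the third moments change only to second order.

Chernozhukov, Chetverikov, Kato and Koike \cite[Corollary 4]{CCKK} obtain the same rate in $n$, $p$ and $B$ under the weaker hypothesis of a fixed pairwise correlation gap. As described in \cite[Section 1]{CCKK}, their proof also uses a direct non-Gaussian anti-concentration estimate and the interpolation of \cite{AL}. In addition it uses logistic smoothing, a preliminary Slepian interpolation, and surface estimates on facets and ridges. For arbitrary covariance, the bounds of \cite{CCKK,LM} have extra logarithmic factors.

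\subsection*{What is new}
We give a simpler proof of Theorem~\ref{thm} at full strength, including the factor $b^{-2}$. There are two simplifications, and the first makes the second possible.
\begin{enumerate}
\item \emph{The non-Gaussian anti-concentration theorem is eliminated}, and with it the theorems of Kane, Berry--Esseen and Bernstein. Instead, the largest error $\rho_*$ along the interpolation satisfies $\rho_*\le(\text{desired bound})+\rho_*/2$.
\item \emph{The derivative estimate becomes a disjointness argument.} The inequality for $\rho_*$ tolerates arbitrary independent noise in the boundary probabilities. So we may dominate Gaussian derivatives by a slightly heavier-tailed product measure. Each differentiated coordinate then contributes the mass of the strips just outside its interval, and different sets of coordinates give disjoint events (Lemma~\ref{lem:der}).
\end{enumerate}

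The other ingredients are known ideas, which we prove in full. The moment calibration \eqref{eq:mom} is due to \cite{AL}; we realize it with multipliers of fixed support. Bounds for derivatives by shell probabilities appear in \cite{AL,CCKK}, with earlier derivative estimates in \cite{AHT,FK,CCK23}. Bounding an error in terms of itself is classical \cite{Bol,Ben}, and was used for rectangles in \cite{CCK23,LM}, with a loss of $\log n$. Our average over parallel rectangles is the mixed smoothing of \cite{CCK23}. We do not recover the anti-concentration theorem of \cite{AL}, or the results of \cite{CCKK} for singular covariance.

\subsection*{Notation}
The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants, $\phi$ is the standard normal density, and $[p]=\{1,\dots,p\}$. For $J=(j_1,\dots,j_m)\in[p]^m$, write $\partial_J=\partial_{j_1}\cdots\partial_{j_m}$. For $r\in\R$, let $I_j^r=(\alpha_j-r,\beta_j+r]$ and $A^r=\prod_jI_j^r$. The set $A^r$ is a rectangle or is empty, and it increases with $r$. Put
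\[
 \xi_i=\frac{X_i}{\sqrt n},\qquad \delta=\frac B{\sqrt n},\qquad L=\log(ep),\qquad K=\E\|Z\|_\infty .
\]
The usual Gaussian maximal inequality gives $K\le\sqrt{2\log(2p)}\le\sqrt{2L}$.

\section{Two Gaussian lemmas}

The first lemma is Nazarov's classical inequality \cite{Naz,CCK17}. For completeness we include a proof, by the monotonicity argument of \cite{CCK15}.

\begin{lemma}\label{lem:naz}
For every rectangle $A$, the function $r\mapsto\Pp(Z\in A^r)$ is $K$-Lipschitz.
\end{lemma}

\begin{proof}
We may assume $A\ne\R^p$. The function is then the distribution function of $M=\max_k(Y_k-c_k)$, where $(Y_k,c_k)$ runs over those pairs $(Z_j,\beta_j)$ and $(-Z_j,-\alpha_j)$ whose second entry is finite. Since $\Sigma$ is nonsingular, the maximizing index $\tau$ is almost surely unique. Fix $k$. The vector $(Y_k-Y_l)_l$ is the sum of $(1-\E Y_kY_l)_l\,Y_k$ and a vector independent of $Y_k$, and $1-\E Y_kY_l\ge0$. Hence $\pi_k(y)=\Pp(\tau=k\mid Y_k=y)$ is nondecreasing. Since $\phi(x)\le\int_x^\infty|y|\phi(y)\,dy$, the density of $M$ at $r$ is
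\[
 \sum_k\pi_k(r+c_k)\phi(r+c_k)
 \le\sum_k\int_{r+c_k}^\infty|y|\,\pi_k(y)\phi(y)\,dy
 \le\E|Y_\tau|\le K.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:der}
Let $h>0$ and $G\sim N(0,\Gamma)$ with $\Gamma\succeq Lh^2\,\mathrm{Id}$. There is a random vector $N$, independent of $G$, with the following property. For every rectangle $A$, every $x\in\R^p$ and $m\in\{3,4\}$, the function $g(x)=\Pp(x+G\in A)$ satisfies
\begin{equation}\label{eq:der}
 \sum_{J\in[p]^m}\ \sup_{\|z\|_\infty\le h}|\partial_Jg(x+z)|
 \le Ch^{-m}\,\Pp\big(x+G+N\in A^{2h}\setminus A^h\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $G=G_0+G_1$ with independent Gaussian terms and $G_0\sim N(0,Lh^2\,\mathrm{Id})$. Inequality \eqref{eq:der} for $G$ follows by averaging \eqref{eq:der} for $G_0$ at the point $x+G_1$. After rescaling and translating, we may therefore assume that $\Gamma=\mathrm{Id}$, $h=L^{-1/2}\le1$ and $x=0$.

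Let $N$ have independent coordinates, each standard normal with probability $1/(p+1)$ and zero otherwise. The coordinates of $G+N$ are independent with density $\psi/(1+1/p)$, where
\[
 \psi(y)=\phi(y)+\frac1p\cdot\frac{e^{-y^2/4}}{\sqrt{4\pi}}.
\]
For $0\le k\le3$, $y\in\R$ and $|v-y|\le3h$, we have
\begin{equation}\label{eq:dom}
 h^k|\phi^{(k)}(v)|\le C(1+h|y|)^3e^{3h|y|}\phi(y)\le Ce^{4h|y|}\phi(y)\le C\psi(y).
\end{equation}
The first step uses $|\phi^{(k)}(v)|\le C(1+|v|)^k\phi(v)$ and $\phi(v)\le e^{3h|y|}\phi(y)$. The last step is clear if $h|y|\le20$. Otherwise $4h|y|\le y^2/5$ and $\log p\le h^{-2}\le y^2/400$, so $e^{4h|y|}\phi(y)\le p^{-1}e^{-y^2/4}$.

Now $g(z)=\prod_jq_j(z_j)$, where $q_j(s)=\int_{\alpha_j-s}^{\beta_j-s}\phi$. For $|s|\le h$,
\begin{equation}\label{eq:one}
 q_j(s)\le\int_{I_j^h}\psi,
 \qquad
 h^k|q_j^{(k)}(s)|\le C\int_{I_j^{2h}\setminus I_j^h}\psi\quad(1\le k\le4).
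\end{equation}
The first bound holds because $\phi\le\psi$. For the second, note that $|q_j^{(k)}(s)|\le|\phi^{(k-1)}(\beta_j-s)|+|\phi^{(k-1)}(\alpha_j-s)|$, where an infinite endpoint contributes zero. Integrate \eqref{eq:dom} with $v=\beta_j-s$ over $y\in(\beta_j+h,\beta_j+2h]$, and with $v=\alpha_j-s$ over $y\in(\alpha_j-2h,\alpha_j-h]$.

For $S\subseteq[p]$, let $E_S$ be the set of $y\in\R^p$ with $y_j\in I_j^{2h}\setminus I_j^h$ for $j\in S$ and $y_j\in I_j^h$ for $j\notin S$. Let $S$ be the set of entries of $J$, and multiply the bounds \eqref{eq:one}. At most four factors carry a constant, so
\[
 h^m\sup_{\|z\|_\infty\le h}|\partial_Jg(z)|
 \le C\int_{E_S}\prod_j\psi(y_j)\,dy
 =C(1+1/p)^p\,\Pp(G+N\in E_S).
\]
Here $(1+1/p)^p\le e$. The sets $E_S$ with $S\ne\varnothing$ partition $A^{2h}\setminus A^h$, and each $S$ arises from at most $4^4$ tuples $J$. Summing over $J$ proves \eqref{eq:der}.
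\end{proof}

\section{The interpolation}

For $\lambda\in[0,1]$, let $\theta_1,\dots,\theta_n$ take the values $0,1,2$ with probabilities $w_0,w_1,w_2$, where
\[
 w_1=(1-\lambda)^2,\qquad w_2=\lambda(1-\lambda)/4,\qquad w_0=1-w_1-w_2\ge0.
\]
Then
\begin{equation}\label{eq:mom}
 \E\theta_i^2=1-\lambda,\qquad \E\theta_i^3=1-\lambda^2.
\end{equation}
Take the $\theta_i$, the $\xi_i$ and $Z$ mutually independent, and set
\[
 t=\frac{16\delta^2L}{b^2},\qquad
 W_\lambda=\sum_i\theta_i\xi_i+\sqrt{\lambda+t}\,Z,\qquad
 h=h(\lambda)=b\sqrt{\frac{\lambda+t}L}\ \ge4\delta .
\]
In law, $W_0$ and $W_1$ are obtained by adding an independent $N(0,t\Sigma)$ vector to $W$ and to $Z$, respectively.

\begin{lemma}\label{lem:path}
For each $\lambda\in[0,1]$ there is a random vector $N_\lambda$, independent of $W_\lambda$, such that for every rectangle $A$,
\[
 \Big|\frac d{d\lambda}\Pp(W_\lambda\in A)\Big|
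 \le C\Big(\frac{\lambda\delta}{h^3}+\frac{\delta^2}{h^4}\Big)\,
 \Pp\big(W_\lambda+N_\lambda\in A^{2h}\setminus A^h\big).
\]
\end{lemma}

\begin{proof}
Let $V=\sum_i\theta_i\xi_i$ and $g(x)=\Pp(x+\sqrt{\lambda+t}\,Z\in A)$, so that $\Pp(W_\lambda\in A)=\E g(V)$. Since $t>0$, the function $g$ is smooth in $(x,\lambda)$ with bounded derivatives, and we may differentiate under expectations. Let $\tilde\xi_i$ be a copy of $\xi_i$ independent of everything else, and define
\[
 f_i(u,v)=\E\,g\Big(\sum_{l\ne i}\theta_l\xi_l+u\tilde\xi_i+v\theta_i\xi_i\Big),
 \qquad (u,v)\in[0,2]\times[0,1].
\]
Write $\|\cdot\|$ for the supremum norm on this domain. By independence and centering, $\partial_uf_i(0,v)=0$ and $\partial_vf_i(u,0)=0$ for all $u,v$.

The heat equation gives $\partial_\lambda g=\frac12\sum_{j,k}\Sigma_{jk}\partial_j\partial_kg$, and $\Sigma=\sum_i\E\tilde\xi_i\tilde\xi_i^{\,T}$. The product rule, applied to $g$ and to the laws of the $\theta_i$, therefore yields
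\[
 \frac d{d\lambda}\E g(V)
 =\sum_i\Big[\sum_{k=0}^2w_k'(\lambda)f_i(k,0)+\frac12\partial_u^2f_i(0,1)\Big].
\]
By \eqref{eq:mom}, the sum $\sum_kw_k'k^m$ equals $0$, $-1$, $-2\lambda$ for $m=0,2,3$. Taylor's formula at $(0,0)$, whose linear terms vanish, gives
\begin{align*}
 \sum_kw_k'f_i(k,0)&=-\frac12\partial_u^2f_i(0,0)-\frac\lambda3\partial_u^3f_i(0,0)+O\big(\|\partial_u^4f_i\|\big),\\
 \frac12\partial_u^2f_i(0,1)&=\frac12\partial_u^2f_i(0,0)+O\big(\|\partial_u^2\partial_v^2f_i\|\big).
\end{align*}
The second-order terms cancel, so
\begin{equation}\label{eq:taylor}
 \Big|\frac d{d\lambda}\E g(V)\Big|
 \le C\sum_i\Big(\lambda\|\partial_u^3f_i\|+\|\partial_u^4f_i\|+\|\partial_u^2\partial_v^2f_i\|\Big).
\end{equation}

Let $D$ be one of the three differential operators in \eqref{eq:taylor}, and let $m$ be its order. By the chain rule,
\[
 Df_i(u,v)=\sum_{J\in[p]^m}\E\big[\tilde\xi_{ij_1}\tilde\xi_{ij_2}\,\eta_J\,\partial_Jg(V+\zeta)\big],
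 \qquad \zeta=u\tilde\xi_i-(1-v)\theta_i\xi_i,
\]
where $\eta_J$ is a product of $m-2$ coordinates of $\tilde\xi_i$ or $\theta_i\xi_i$. Thus $|\eta_J|\le(2\delta)^{m-2}$ and $\|\zeta\|_\infty\le4\delta\le h$. Since $\tilde\xi_i$ is independent of $V$,
\[
 \|Df_i\|\le(2\delta)^{m-2}\sum_{J\in[p]^m}\E|\xi_{ij_1}\xi_{ij_2}|\cdot
 \E\sup_{\|z\|_\infty\le h}|\partial_Jg(V+z)|.
\]
Sum over $i$, using $\sum_i\E|\xi_{ij}\xi_{ik}|\le(\Sigma_{jj}+\Sigma_{kk})/2=1$. Then apply Lemma~\ref{lem:der} at $x=V$, which is allowed because $(\lambda+t)\Sigma\succeq Lh^2\,\mathrm{Id}$. With $N_\lambda$ the noise from that lemma, taken independent of everything else, we obtain
\[
 \sum_i\|Df_i\|\le C\delta^{m-2}h^{-m}\,\Pp\big(W_\lambda+N_\lambda\in A^{2h}\setminus A^h\big).
\]
Substituting this into \eqref{eq:taylor} proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

Let $\mathcal Y=\{W,Z\}\cup\{W_\lambda:0\le\lambda\le1\}$ and $\rho_*=\sup_{Y\in\mathcal Y}\rho(Y,Z)\le1$. Fix $a>0$ and a rectangle $A$. For a random vector $Y$, put
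\[
 \Psi_Y(s)=\frac1a\int_s^{s+a}\Pp(Y\in A^r)\,dr .
\]
This function is absolutely continuous, with derivative $a^{-1}\Pp(Y\in A^{s+a}\setminus A^s)$ almost everywhere. For $Y\in\mathcal Y$, Lemma~\ref{lem:naz} and the definition of $\rho_*$ give $\Pp(Y\in A^{s+a}\setminus A^s)\le Ka+2\rho_*$. The same bound holds for every translate of $A$. By conditioning, it follows that for $Y\in\mathcal Y$ and \emph{any} random vector $N$ independent of $Y$,
\begin{equation}\label{eq:lip}
 \Psi_{Y+N}\text{ is $\Lambda$-Lipschitz},\qquad\text{where }\Lambda=K+2\rho_*/a .
\end{equation}

\emph{Along the path.} Apply Lemma~\ref{lem:path} to $A^r$ and average over $r\in[s,s+a]$. (If $A^r$ is empty, the derivative is zero.) By \eqref{eq:lip},
\[
 |\partial_\lambda\Psi_{W_\lambda}(s)|
 \le C\Big(\frac{\lambda\delta}{h^3}+\frac{\delta^2}{h^4}\Big)
 \big[\Psi_{W_\lambda+N_\lambda}(s+2h)-\Psi_{W_\lambda+N_\lambda}(s+h)\big]
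 \le C\Lambda\Big(\frac{\lambda\delta}{h^2}+\frac{\delta^2}{h^3}\Big).
\]
By the definitions of $h$ and $t$,
\[
 \int_0^1\Big(\frac{\lambda\delta}{h^2}+\frac{\delta^2}{h^3}\Big)d\lambda
 \le\frac{\delta L}{b^2}\int_0^1\frac{\lambda\,d\lambda}{\lambda+t}
 +\frac{\delta^2L^{3/2}}{b^3}\cdot\frac2{\sqrt t}
 \le\frac{3\delta L}{2b^2}.
\]

\emph{At the endpoints.} For $z\in\R^p$, the value $\Psi_{Y+z}(s)$ lies between $\Psi_Y(s-\|z\|_\infty)$ and $\Psi_Y(s+\|z\|_\infty)$. So $|\Psi_{Y+z}-\Psi_Y|\le\Lambda\|z\|_\infty$ for $Y\in\mathcal Y$, by \eqref{eq:lip}. Averaging over $z\sim N(0,t\Sigma)$ bounds both $|\Psi_{W_0}-\Psi_W|$ and $|\Psi_{W_1}-\Psi_Z|$ by $\Lambda K\sqrt t\le6\Lambda\delta L/b$.

\emph{Conclusion.} Since $b\le1$, these estimates give an absolute constant $C_0$ such that
\[
 \sup_s|\Psi_Y(s)-\Psi_Z(s)|\le\varepsilon\Lambda\quad\text{for all }Y\in\mathcal Y,
 \qquad\text{where }\varepsilon=C_0\,\delta L/b^2 .
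\]
By monotonicity, $\Psi_Y(-a)\le\Pp(Y\in A)\le\Psi_Y(0)$ for every $Y$, including $Z$. By Lemma~\ref{lem:naz}, $\Psi_Z(0)-\Psi_Z(-a)\le Ka$. Hence $|\Pp(Y\in A)-\Pp(Z\in A)|\le Ka+\varepsilon\Lambda$ for all $Y\in\mathcal Y$. Taking the supremum over $A$ and $Y$ gives
\[
 \rho_*\le Ka+K\varepsilon+\frac{2\varepsilon}a\,\rho_* .
\]
Choose $a=4\varepsilon$. Then $\rho_*\le5K\varepsilon+\rho_*/2$, so
\[
 \rho(W,Z)\le\rho_*\le10K\varepsilon\le C\,\frac{B\log^{3/2}(ep)}{b^2\sqrt n}.
\]
Together with $\rho(W,Z)\le1$, this proves the theorem. \qed

\end{document}
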